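\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{define}{Definition}

\newcommand{\bb}{\mathbb}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pH}{{}^p\!H}
\newcommand{\pD}{{}^p\mathcal{D}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ssupp}{\operatorname{SS}}

\title{Ranks of matrices attached to $\ell$-adic sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $K$ be a mixed $\ell$-adic complex on a product of two varieties over $\Fq$, and view its trace function as a complex matrix. We prove that the rank of this matrix is either zero or lies between two constant multiples of $q^r$, where $r$ is an integer. The constants depend only on the complexity of the data, and not on the field. For the incidence matrix of a smooth relation in large characteristic, we compute $r$ from the conormal bundle. This gives a functional dimension to the representation generated by a trace function, for any algebraic group. It also shows that the Witt class of a skew-symmetric biextension, computed by Datta, is the exact obstruction to generating the corresponding Heisenberg representations by a trace function.
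\end{abstract}

\section*{Introduction}

The main theorem below (cf. thm.~\ref{main}, sec. 2.3) has its origin in the theory of character sheaves on unipotent groups \cite{BD}. There, each $L$-packet has a \emph{functional dimension} $d_e \in \frac12\bb{Z}$, and its representations over $\Fq$ have dimension of order $q^{d_e}$. Drinfeld conjectured that the Gauss sum of the associated modular category has sign $(-1)^{2d_e}$. For Heisenberg idempotents this follows from \cite{Des} and Datta's computation \cite{Dat} of the Witt class of a skew-symmetric biextension. One would like to know whether functional dimension exists outside this theory, and what a negative sign prevents. Both questions are answered by a statement in which no group appears:

\begin{quote}
\emph{If $t(x,y)$ is a nonzero trace function of bounded complexity over $\Fq$, then the matrix $(t(x,y))$ has rank $\asymp q^r$ for an integer $r$.}
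\end{quote}
Here rank means exact rank over $\bb{C}$, and the constants are uniform in the characteristic. The exponent measures the growth of the underlying sheaves under partial Frobenius (thm.~\ref{growth}). For relations defined in characteristic zero it is given by symplectic geometry (thm.~\ref{conormal}). Among the consequences are the following (cf. sec. 2.4):

\begin{enumerate}
\item A relation defined over finite fields by a fixed first order formula has an incidence matrix of rank $0$ or $\asymp q^r$.
\item If $f(x,y)$ is an integer polynomial in two sets of variables, the matrix $(e^{2\pi i f(x,y)/p})$ has rank $\asymp p^h$, where $h$ is the generic rank of $(\partial^2 f/\partial x_i\partial y_j)$.
\item In large characteristic, the translates of a smooth subvariety under an algebraic group span a representation of dimension $\asymp q^r$, where $r$ is the dimension of the image of the conormal bundle under the moment map.
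\item The representations in a Heisenberg packet can be generated, with bounded multiplicity, by a trace function if and only if Datta's Witt class is zero.
\end{enumerate}

For diagonal matrices, (1) follows from the Lang--Weil theorem for definable sets \cite{CDM}. Tao's regularity lemma \cite{Tao} approximates a definable matrix by one of bounded rank, and does not determine its rank. For a matrix $t(x-y)$ on a commutative group, the rank is the number of nonzero Fourier coefficients of $t$. On vector groups our theorem thus follows from the Fourier--Deligne transform; for other commutative groups the closest results are those of Forey, Fres\'an and Kowalski \cite{FFK}. Trace functions were studied as matrices by Kontsevich \cite{Kon}, and the mixed Hessian in (2) is familiar from H\"ormander's work on oscillatory integrals \cite{Hor}. I do not know of an earlier general result on exact ranks.\\

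The proof has three steps. First, an adjunction and the weak Lefschetz theorem show that a simple perverse sheaf on a product either produces the diagonal when composed with its dual, or can be recovered from a hyperplane section. This gives the integer $r$. Second, the Lefschetz--Verdier local terms factor the matrix through a cohomology group of dimension $O(q^r)$. This step is modelled on the creation and annihilation operators for shtukas \cite{Laf}; the use of partial Frobenius goes back to Drinfeld. Third, weights show that the matrix cannot be concentrated on a smaller subspace. All uniformity comes from Sawin's quantitative sheaf theory \cite{SFFK}.\\

Section 1 recalls what is needed about complexity and local acyclicity. Section 2 states the theorems and derives the applications. Section 3 contains the first two steps. The third is carried out in section 4 when $r$ is as large as possible, and in section 5 in general. Section 6 finishes the proof. Appendix A proves the formula for $r$, and Appendix B a lemma on biextensions.\\

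{\em Notation}. The field $k$ is algebraically closed, of characteristic $p>0$ unless the contrary is said. For objects defined over $\Fq$ we take $k=\overline{\bb{F}}_q$. Fix a prime $\ell \neq p$ and an isomorphism $\Ql \cong \bb{C}$. A \emph{variety} is a reduced locally closed subscheme of a projective space, and products carry the Segre embedding. We write $\cD(V)=D^b_c(V,\Ql)$, $\one_V$ for the constant sheaf and $D$ for Verdier duality. Functors are derived, and truncations $\tau$ are perverse. The \emph{constituents} of a complex are the simple subquotients of its perverse cohomology sheaves. For a complex matrix $T$, we write $T^*$ for the adjoint and put $\|T\|^2=\tr T^*T$.

\section{Complexity}

\subsection{Definition and properties.}

Let $V \subset \bb{P}^n$ and $K \in \cD(V)$. Extend $K$ by zero, restrict it to a geometric generic linear subspace of dimension $m$, and add up the Betti numbers. The maximum of these sums for $0\le m\le n$ is the \emph{complexity} $c(K)$ of \cite{SFFK}. It is invariant under automorphisms of $k$. If $K$ is simple perverse, then $c(K)$ is at least the degree of the closure of its support.

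The word \emph{bounded} will mean bounded in terms of one number $C$, given in advance. A variety is bounded if it is the difference of two closed sets, each defined by boundedly many equations of bounded degree in a projective space of bounded dimension. Irreducible components, smooth loci and closures of projections of bounded varieties are bounded. A complex is bounded if its variety and its complexity are. The constants in $\ll$, $\asymp$ and $O(\cdot)$ depend only on $C$. In particular they do not depend on $p$, $q$ or $\ell$.

On bounded varieties the following hold (cf. \cite{SFFK}, sec. 6 and Thm. 7.13):

i) $c(\one_V)\ll 1$, $c(DK)\ll c(K)$ and $c(K\otimes M)\ll c(K)c(M)$.

ii) If $f$ is an immersion or a projection, then $c(f^*K)$, $c(f_!K)$ and $c(f_*K)$ are $\ll c(K)$. In particular, the Betti numbers of $K$ are $\ll c(K)$.

iii) $c(K)\asymp\sum c(P)$, the sum being over the constituents of $K$ with multiplicity.

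iv) Let $P,P'$ be bounded, geometrically simple perverse sheaves over $\Fq$, pure of weight $0$, with trace functions $t_P,t_{P'}$. Then $\sum|t_P|^2=1+O(q^{-1/2})$. If they are not geometrically isomorphic, then $\sum t_P\overline{t_{P'}}=O(q^{-1/2})$.\\

It is essential that (i)--(iii) are linear bounds, valid for complexes which are not bounded. We shall also use two standard facts about trace functions. If $P$ is perverse and pure of weight $0$, then $t_{DP}=\overline{t_P}$ (Gabber; cf. \cite{Kat}, Lemma 1.8.1). A simple perverse sheaf over $\Fq$ which is not geometrically simple is induced from a proper extension of $\Fq$ (cf. \cite{BBD}, 5.3.9), so its trace function on $\Fq$-points is zero.

\subsection{Local acyclicity.}

Let $U$ be smooth of pure dimension $d$, and let $M\in\cD(V\times U)$. The dual of $M$ relative to $U$ is $M^\vee=DM[-2d](-d)$. For $S\in\cD(U\times W)$, there is a canonical map on $V\times U\times W$:
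\begin{equation}\label{ula}
M^\vee\boxtimes_U S:=\pr_{12}^*M^\vee\otimes\pr_{23}^*S\longrightarrow \sHom(\pr_{12}^*M,\pr_{23}^!S).
\end{equation}
We use the following results of Lu and Zheng (cf. \cite{LZ}, sec. 1.1 and sec. 2; for $\Ql$-coefficients, \cite{HS}, Thm. 1.6). The complex $M$ is universally locally acyclic (ULA) over $U$ if and only if \eqref{ula} is an isomorphism for $S=M$ (with its factors exchanged). In that case:

a) The map \eqref{ula} is an isomorphism for all $S$, and $M^\vee$ is ULA.

b) The identity of $M$ defines a \emph{coevaluation} $\one_{\mathrm{diag}(V)\times U}\to M\boxtimes_U M^\vee$ on $V\times V\times U$. Both $M^\vee$ and the coevaluation commute with base change in $U$.

\begin{lem}\label{exact}
If $M$ is perverse and ULA over $U$, the functor $S\mapsto M\boxtimes_US[-d]$ is $t$-exact. If $Z\subset U$ is smooth and closed of codimension $e$, then $M|_{V\times Z}[-e]$ is perverse, and it is pure if $M$ is.
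\end{lem}

\begin{proof}
Let $i$ be the diagonal embedding of $V\times U\times W$ in $V\times U\times U\times W$. Applied to $DM$, \eqref{ula} reads $i^*(M\boxtimes S)[-2d](-d)\cong i^!(M\boxtimes S)$. The perverse amplitudes of $i^*$ and $i^!$ lie in $[-d,0]$ and $[0,d]$, whence the exactness. Now take $S=\one_Z[d-e]$. Purity is preserved because, by (b), restriction to $Z$ commutes with $D$ up to $[2e](e)$.
\end{proof}

\begin{lem}\label{generic}
Every $M\in\cD(V\times W)$ is ULA over a smooth dense open subset $U\subset W$. One can take $U$ bounded if $M$ is, and defined over $\Fq$ if $M$ is.
\end{lem}

\begin{proof}
We may assume $W$ smooth of pure dimension. Take the cone of \eqref{ula} for $S=M$, and remove from $W$ the closure of the image of its support. What remains is dense, by Deligne's generic local acyclicity theorem (\cite{Del}, Thm. 2.13, applied to the reduction of an integral model). If $M$ is bounded, so is the cone, and hence so is its support by property (iii).
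\end{proof}

\section{Kernels}

\subsection{Composition.}

A \emph{kernel} is an object of $\cD(V\times W)$, for two varieties $V,W$. Its transpose on $W\times V$ is written $K^t$. If $K$ is defined over $\Fq$, let $T_K$ be the matrix $(t_K(x,y))$, with rows indexed by $V(\Fq)$ and columns by $W(\Fq)$. For $K\in\cD(V\times U)$ and $M\in\cD(U\times W)$, put
$$
K\circ M=\pr_{13!}(K\boxtimes_UM),\qquad K\circ_*M=\pr_{13*}(K\boxtimes_UM).
$$
One has $T_{K\circ M}=T_KT_M$. The constant sheaf $\delta_U$ on the diagonal of $U\times U$ is a unit for both operations. Restriction and extension by zero, in either variable, are compositions with the constant sheaf on the graph of an inclusion.

\subsection{Partial Frobenius.}

Let $Q$ be a power of $p$, and let $F$ be the $k$-endomorphism of a projective space which raises the coordinates to the power $Q$. For a kernel $K$ on $V\times W$, we define a kernel on $F^{-1}(V)\times W$ and a number:
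$$
K^{[Q]}=(F\times 1)^*K,\qquad \gamma_Q(K)=c(K^{[Q]}).
$$

\begin{lem}\label{gamma}
On bounded varieties one has, uniformly in $Q$:

\emph{i)} $\gamma_Q(K)\asymp\sum\gamma_Q(P)$, summed over the constituents of $K$ with multiplicity.

\emph{ii)} Both $\gamma_Q(K\circ M)$ and $\gamma_Q(K\circ_*M)$ are $\ll\min\{\gamma_Q(K)c(M),\,c(K)\gamma_Q(M)\}$.

\emph{iii)} $\gamma_Q(\delta_U)\asymp Q^d$ if $U$ is smooth and connected of dimension $d$.
\end{lem}

\begin{proof}
The map $F$ is a universal homeomorphism, so pullback by it is a $t$-exact equivalence which commutes with direct images. The variety $F^{-1}(V)$ is the conjugate of $V$ by the automorphism $\lambda\mapsto\lambda^{1/Q}$ of $k$, so it is bounded. This gives (i). In the same way $(F\times F)^*K$ is a conjugate of $K$, and has complexity $c(K)$. Part (ii) now follows from the isomorphisms
$$
(K\circ M)^{[Q]}\cong K^{[Q]}\circ M\cong\big((F\times F)^*K\big)\circ M^{[Q]}
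$$
and their analogues for $\circ_*$.

The sheaf $\delta_U^{[Q]}$ is constant on the graph of $F$ over $F^{-1}(U)$. This graph has degree at least $(Q+1)^d$, which gives the lower bound in (iii). If $U=\bb{P}^d$, its generic linear sections are smooth complete intersections of hypersurfaces of degree $Q+1$ in $\bb{P}^d$, and their Betti numbers are $O(Q^d)$. In general, choose a linear projection $U\to\bb{P}^d$ which is finite on the closure of $U$, and let $\Gamma$ be the constant sheaf on its graph. Then $\Gamma\circ\delta_{\bb{P}^d}\circ\Gamma^t$ is the constant sheaf on $U\times_{\bb{P}^d}U$. The diagonal is a component of this scheme, so $\delta_U[d]$ is a constituent, and we conclude by (i) and (ii).
\end{proof}

\subsection{The functional dimension of a kernel.}

\begin{thm}\label{growth}
Let $K$ be a nonzero bounded kernel on $V\times W$. There is an integer $r$, with $0\le r\le\dim W$, such that $\gamma_Q(K)\asymp Q^r$ for all powers $Q$ of $p$.
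\end{thm}

\begin{define}
This integer is the \emph{functional dimension} $r(K)$. We put $r(0)=-\infty$.
\end{define}

Any one kernel is bounded if $C$ is large enough, so $r(K)$ is always defined.

Consider a matrix $T=\sum a_iT_{K_i}$, where the $K_i$ are boundedly many bounded mixed kernels on $V\times W$ over $\Fq$, and the $a_i$ are arbitrary complex numbers. Pass to constituents over $\Fq$, discard those which are not geometrically simple, and collect those which differ by a twist. This gives an expression with boundedly many terms
\begin{equation}\label{expansion}
T=\sum_j b_jT_{P_j},\qquad b_j\neq0,
\end{equation}
in which the $P_j$ are bounded, geometrically simple perverse sheaves of weight $0$, no two of them geometrically isomorphic.

\begin{thm}\label{main}
If $T\neq0$, then
$$
\rk T\asymp q^r,\qquad\text{where } r=\max_j r(P_j).
$$
\end{thm}

In the next statement the varieties are spread out over some $\bb{Z}[1/N]$, and the constants depend on them.

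\begin{thm}\label{conormal}
Let $V,W$ be smooth, geometrically connected varieties over $\bb{Q}$, and let $I\subset V\times W$ be a smooth, geometrically connected, closed subvariety. Let $\Sigma$ be the image of the conormal bundle of $I$ under the projection $T^*V\times T^*W\to T^*V$. If $p$ is large enough, then for all powers $q$ of $p$ the incidence matrix of $I(\Fq)$ has rank $\asymp q^r$, where
$$
r=\dim\Sigma-\dim V.
$$
\end{thm}

\emph{Remarks}. 1) The ratio $\rk T/q^r$ need not cluster at finitely many values, as it does in \cite{CDM}. If $a\in\Fq^\times$ has order $m$, the matrix $1_{y=x}-1_{y=ax}$ on $\Fq^\times$ has rank $(q-1)(1-1/m)$.

2) The analogue for ranks modulo $p$ is false. The incidence matrix of the projective plane over $\bb{F}_{p^n}$ is well known to have $p$-rank $\binom{p+1}{2}^n+1$.

\subsection{Applications.}

\begin{cor}
Let $\varphi(x,y,z)$ be a formula in the language of rings, where $x,y,z$ are tuples. For every finite field $\Fq$ and every value of $z$, the incidence matrix of the relation $\varphi(x,y,z)$ between $x$ and $y$ has rank $0$ or $\asymp q^r$ with $r$ an integer. The constants depend only on $\varphi$.
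\end{cor}

\begin{proof}
By \cite{Kie}, over large finite fields $\varphi$ is equivalent to a Boolean combination of formulas $\exists t\,(g(x,y,z,t)=0)$, with $g$ an integer polynomial. Where $g$ is not identically zero in $t$, the indicator function of such a formula is $1-\prod_{j=1}^{\deg g}(1-\nu/j)$, where $\nu$ is the number of roots in $\Fq$. Since $\nu$ is the trace function of a bounded mixed complex, thm.~\ref{main} applies.
\end{proof}

\begin{cor}
Let $f\in\bb{Z}[x_1,\dots,x_a,y_1,\dots,y_b]$, and let $h$ be the rank of the matrix $(\partial^2f/\partial x_i\partial y_j)$ over $\bb{Q}(x,y)$. As $p$ runs through the primes,
$$
\rk\big(e^{2\pi if(x,y)/p}\big)_{x\in\bb{F}_p^a,\;y\in\bb{F}_p^b}\asymp p^h.
$$
\end{cor}

\begin{proof}
Let $I$ be the relation $s-t=f(x,y)$ between $(x,s)$ and $(y,t)$. Then $\Sigma$ consists of the points $(x,s;-\lambda\,\partial_xf(x,y),\lambda)$, so that $r=h+1$. The Fourier transform in $s$ and $t$ turns the incidence matrix into the direct sum of the matrices $(e^{2\pi i\lambda f/p})$ for $\lambda\in\bb{F}_p$. The summand with $\lambda=0$ has rank one. The others are Galois conjugate, so they have equal ranks.
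\end{proof}

\begin{cor}\label{reps}
\emph{i)} Let an algebraic group $G$ over $\Fq$ act on a variety $V$, and let $K$ be a mixed complex on $V$. The representation of $G(\bb{F}_{q^n})$ generated by the trace function of $K$ has dimension $0$ or $\asymp q^{nr}$ with $r$ an integer, the constants being independent of $n$. If $G$ is connected and $K$ is geometrically simple perverse, then $r$ is independent of $n$.

\emph{ii)} Let a connected group $G$ over $\bb{Q}$ act on a smooth, geometrically connected variety $V$, with moment map $\mu:T^*V\to\mathfrak{g}^*$. Let $Z\subset V$ be smooth, closed and geometrically connected. For large $p$, the representation of $G(\Fq)$ generated by the indicator function of $Z(\Fq)$ has dimension $\asymp q^{\dim\mu(T_Z^*V)}$.
\end{cor}

\begin{proof}
For (i), apply thm.~\ref{main} to the pullback of $K$ by the action map $G\times V\to V$. This map is isomorphic to a projection, so for connected $G$ it preserves simplicity up to shift. For (ii), apply thm.~\ref{conormal} to $\{(g,v):gv\in Z\}$. In the right trivialization of $T^*G$ one has $\Sigma=G\times\mu(T_Z^*V)$.
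\end{proof}

We now return to the setting of \cite{Dat}, sec. 2.4, with all data defined over $\Fq$. Thus $\mathbf{U}$ is a connected unipotent group, $\mathbf{N}$ is a connected normal subgroup with commutative quotient, and $\mathcal{L}$ is a $\mathbf{U}$-equivariant multiplicative local system on $\mathbf{N}$. The pullback of $\mathcal{L}$ by the commutator map defines a skew-symmetric biextension of $G=(\mathbf{U}/\mathbf{N})_{\mathrm{perf}}$. The associated map $G\to G^*$ is assumed to be an isogeny, and its kernel $A$ is a metric group. By \cite{Dat}, thm. 1, the Witt class of $A$ is zero if and only if $\dim G=2d_e$ is even.

Let $\Pi_n$ be the set of irreducible representations of $\mathbf{U}(\bb{F}_{q^n})$ on which $\mathbf{N}(\bb{F}_{q^n})$ acts by the trace function of $\mathcal{L}$. Say that this packet \emph{has a geometric model} if, after a finite extension of $\Fq$, there is a mixed complex on a $\mathbf{U}$-variety with the following property: for infinitely many $n$, its trace function generates a nonzero sum of members of $\Pi_n$, and the length of this sum is bounded independently of $n$.

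\begin{cor}
The packet has a geometric model if and only if the Witt class of $A$ is zero.
\end{cor}

\begin{proof}
The group $G^*(\bb{F}_{q^n})$ is the Pontryagin dual of $G(\bb{F}_{q^n})$, so the commutator pairing on $G(\bb{F}_{q^n})$ has radical $A(\bb{F}_{q^n})$. Each member of $\Pi_n$ therefore has dimension $q^{nd_e}|A(\bb{F}_{q^n})|^{-1/2}$. If there is a model, cor.~\ref{reps}/(i) shows that $d_e$ is an integer.

Conversely, let $\dim G$ be even. Then $G$ has a connected isotropic subgroup of dimension $d_e$ (cf. Appendix B). Let $\mathbf{H}$ be its preimage in $\mathbf{U}$. The pullback of $\mathcal{L}$ by the commutator map $\mathbf{H}\times\mathbf{H}\to\mathbf{N}$ is trivial, and this implies that $\mathcal{L}$ extends to a multiplicative local system $\mathcal{L}'$ on $\mathbf{H}$ (cf. \cite{Boy}, Prop. 7.7). Extend $\Fq$ so that $\mathbf{H}$ and $\mathcal{L}'$ are defined over it, and extend $\mathcal{L}'$ by zero to $\mathbf{U}$. The right translates of its trace function span an induced representation of dimension $q^{nd_e}$. This is a sum of at most $|A|^{1/2}$ members of $\Pi_n$.
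\end{proof}

\section{General Results}

From now on $X$ is a projective space, and $Y=\bb{P}^b$ with $b\ge1$. In sec. 3.1 and 3.2 the characteristic of $k$ is arbitrary.

\subsection{Hyperplane sections.}

The following form of the weak Lefschetz theorem is well known (cf. \cite{Bei}, Lemma 3.3). We recall the argument in order to control the exceptional hyperplanes.

\begin{lem}\label{lefschetz}
Let $U\subset Y$ and $M\in\pD^{\ge m}(V\times U)$. For all $H$ in a dense open set of hyperplanes of $Y$, the fiber of the restriction map
$$
\pr_{V*}M\longrightarrow\pr_{V*}\big(M|_{V\times(U\cap H)}\big)
$$
lies in $\pD^{\ge m}(V)$. The open set can be taken bounded if $M$ is.
\end{lem}

\begin{proof}
Let $u:V\times U\to V\times Y$ be the inclusion, and put $M'=u_!DM$, so that $DM'=u_*M$. Pull $M'$ back to the universal hyperplane, which is smooth over $Y$, and apply lem.~\ref{generic} over the dual projective space. For $H$ in the resulting open set, sec. 1.2/(b) gives
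$$
(u_*M)|_{V\times H}\cong D\big(M'|_{V\times H}\big)[2](1).
$$
The right side is the dual of an extension by zero from $V\times(U\cap H)$. Hence the left side is the direct image of $M|_{V\times(U\cap H)}$. The fiber in question is therefore $\pr_{V!}$ of the restriction of $u_*M$ to $V\times(Y\setminus H)$. Now $u_*$ is left $t$-exact, and so is $\pr_{V!}$ because $Y\setminus H$ is affine (\cite{BBD}, 4.1.2).
\end{proof}

\subsection{An adjunction.}

Let $U\subset Y$ be smooth and connected of dimension $d$. Let $P$ be a simple perverse sheaf on $X\times U$ which is ULA over $U$. Define functors between $\cD(X\times U)$ and $\cD(U\times U)$ by
$$
L(M)=(DP)^t\circ M[-d],\qquad R(S)=P\circ_*S[-d](-d).
$$
The isomorphism \eqref{ula} for $DP$ shows that $R$ is right adjoint to $L$. Put $\Delta=\delta_U[d](d)$, a simple perverse sheaf. Then $R(\Delta)=P$, so the identity of $P$ corresponds to a map
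$$
\epsilon:L(P)\longrightarrow\Delta.
$$

\begin{prop}\label{alternative}
Put $S=\tau_{\ge1}L(P)$ and $N=\tau_{\le0}R(S)$. For a hyperplane $H$, put $Z=U\cap H$, $P_Z=P|_{X\times Z}$ and $S_Z=S|_{Z\times U}$.

\emph{i)} For $H$ in a dense open set, which is bounded if $P$ is, every constituent of $N$ is a constituent of $P_Z\circ_*S_Z$.

\emph{ii)} Every constituent of $S$ is a constituent of $L(N)$.

\emph{iii)} Either $\pH^0(\epsilon)$ is surjective, or $P$ is a constituent of $N$.
\end{prop}

\begin{proof}
i) By lem.~\ref{exact}, $P\boxtimes_US[-d]$ lies in $\pD^{\ge1}$. Apply lem.~\ref{lefschetz} to the middle variable. It shows that $\pH^iR(S)$ injects into $\pH^i(P_Z\circ_*S_Z[-d](-d))$ for $i\le0$.

ii) The canonical map $L(P)\to S$ is adjoint to a map $P\to R(S)$, which factors through $N$ since $P$ is perverse. So $L(P)\to S$ factors through $L(N)$. It is an isomorphism on $\pH^i$ for $i\ge1$, whence $\pH^iS$ is a direct summand of $\pH^iL(N)$.

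iii) If $\pH^0(\epsilon)$ is not surjective, it is zero. Then $\epsilon$ vanishes on $\tau_{\le0}L(P)$ and factors through $S$. By adjunction the identity of $P$ factors through $R(S)$, so $P$ is a direct summand of $\pH^0R(S)$.
\end{proof}

\subsection{The proof of Theorem~\ref{growth}.}

We use induction on $\dim W$, and apply lem.~\ref{gamma} throughout. Extending by zero in the first variable, we may assume $V=X$. Passing to constituents, we may assume that $K$ is simple. The image of its support in $W$ is irreducible. Let $U$ be a bounded, smooth, dense open subset of this image over which $K$ is ULA, and put $P=K|_{X\times U}$ and $d=\dim U$. As $K$ is a constituent of the extension by zero of $P$, we have $\gamma_Q(K)\asymp\gamma_Q(P)$. There are two cases.

(a) \emph{$\pH^0(\epsilon)$ is surjective.} Then $\Delta$ is a constituent of $L(P)$, while $P=P\circ\delta_U$. Hence $\gamma_Q(P)\asymp\gamma_Q(\delta_U)\asymp Q^d$.

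(b) \emph{$\pH^0(\epsilon)=0$.} Take $H$ as in prop.~\ref{alternative}/(i), not containing $U$. Then $P$ is a constituent of $P_Z\circ_*S_Z$, while $P_Z$ is a restriction of $P$. Hence $\gamma_Q(P)\asymp\gamma_Q(P_Z)$, and induction applies to $P_Z$.

When $d=0$ the set $Z$ is empty, so only (a) can occur. All the auxiliary kernels are bounded, and the induction has bounded depth. This proves the theorem.\qed

\begin{cor}\label{cases}
Keep the notation of sec. 3.2, in characteristic $p$. Then $r(S)\le d-1$. If $r(P)=d$, the map $\pH^0(\epsilon)$ is surjective. If $r(P)<d$, then $r(P_Z)=r(P)$ for every $H$ as in prop.~\ref{alternative}/\emph{(i)}.
\end{cor}

\begin{proof}
By prop.~\ref{alternative}, $r(S)\le r(N)\le r(P_Z)\le d-1$ for general $H$. Case (a) gives $r(P)=d$ and case (b) gives $r(P)\le d-1$, whence the other assertions.
\end{proof}

\subsection{An upper bound for the rank.}

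\begin{prop}\label{upper}
If $K$ is a bounded kernel over $\Fq$, then $\rk T_K\ll q^{r(K)}$.
\end{prop}

\begin{proof}
We may assume that $K$ lives on $X\times W$. By lem.~\ref{generic}, $W$ is a union of boundedly many bounded smooth equidimensional subvarieties, defined over $\Fq$, over which $K$ is ULA. It is enough to treat one of them, say $U$. Take $Q=q$, so that $F$ is the Frobenius endomorphism of $X$, and consider the geometric cohomology group
$$
\mathcal{H}=H^0\big(X\times U,\,K^{[q]}\otimes K^\vee\big).
$$
By sec. 1.1 and thm.~\ref{growth}, $\dim\mathcal{H}\ll\gamma_q(K)\ll q^{r(K)}$. We show that $T_K$ factors through $\mathcal{H}$.

Pull back the coevaluation of $K$ along the map $(x,y)\mapsto(Fx,x,y)$. The preimage of $\mathrm{diag}(X)\times U$ is $X(\Fq)\times U$, so we obtain a map
$$
\bigoplus_{x\in X(\Fq)}\one_{\{x\}\times U}\longrightarrow K^{[q]}\otimes K^\vee.
$$
It gives a vector $s_x\in\mathcal{H}$ for each $x\in X(\Fq)$.

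For $y\in U(\Fq)$, the fiber $K_y$ is defined over $\Fq$ and carries the Frobenius correspondence $F^*K_y\to K_y$. Restriction to $y$, this correspondence, and evaluation define a linear form
$$
\lambda_y:\ \mathcal{H}\to H^0(X,F^*K_y\otimes DK_y)\to H^0(X,K_y\otimes DK_y)\to H^0(X,D\one_X)\to\Ql.
$$
By sec. 1.2/(b), the restriction of $s_x$ to $y$ comes from the coevaluation of $K_y$. Thus $\lambda_y(s_x)$ is the component at $x$ of the composite of coevaluation, Frobenius and evaluation. This is the Lefschetz--Verdier local term of Frobenius on $K_y$ at $x$, in the form given in \cite{LZ}, sec. 2. Frobenius is contracting near its fixed points, so the local term equals the trace on the stalk (\cite{Var}, Thm. 2.1.3). Therefore $\lambda_y(s_x)=t_K(x,y)$, and $\rk T_K\le\dim\mathcal{H}$.
\end{proof}

\section{The case of maximal functional dimension}

The lower bound for the rank will come from the following statement.

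\begin{prop}\label{spread}
Let $P$ be a bounded, geometrically simple perverse sheaf of weight $0$ on $X\times W$ over $\Fq$. Put $T=T_P$ and $r=r(P)$. There are positive semidefinite matrices $B$ and $E$ such that
$$
TT^*=B+E,\qquad\|B\|\ll q^{-r/2},\qquad\tr E\ll q^{-1/2}.
$$
\end{prop}

If $r=0$, take $B=TT^*$. So assume $r\ge1$. The image of the support of $P$ in $W$ is geometrically irreducible, say of dimension $d$. Choose in it a bounded, smooth, dense open subset $U$, defined over $\Fq$, over which $P$ and $P\otimes DP$ are ULA. Restriction to $X\times U$ preserves $r$, simplicity and purity. By sec. 1.1/(iv), $\|T\|^2=1+O(q^{-1/2})$ both before and after restriction. The columns outside $U$ can therefore be absorbed in $E$, and we assume $W=U$.

In this section we treat the case $r=d$. Since $t_{DP}=\overline{t_P}$, we have
$$
T^*T=(-1)^dT_{L(P)}=\Theta^++\Theta^-,
$$
where $\Theta^+$ and $\Theta^-$ are the contributions of $\tau_{\ge1}L(P)$ and $\tau_{\le0}L(P)$. By cor.~\ref{cases} and prop.~\ref{upper},
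\begin{equation}\label{plus}
\rk\Theta^+\ll q^{d-1}.
\end{equation}
The complex $L(P)$ has weights $\le-d$, so $\pH^iL(P)$ has weights $\le i-d$ (\cite{BBD}, 5.1.14 and 5.4.1). Applying sec. 1.1/(iv) to the constituents with $i\le0$, we get
\begin{equation}\label{minus}
\|\Theta^-\|\ll q^{-d/2}.
\end{equation}
Let $\pi$ be the orthogonal projection onto the kernel of $\Theta^+$. Then $\pi T^*T\pi=\pi\Theta^-\pi$, and $\|1-\pi\|^2=\rk\Theta^+$. By \eqref{plus}, \eqref{minus} and the Cauchy--Schwarz inequality,
\begin{equation}\label{mass}
\|T\pi\|^2=\tr(\Theta^-\pi)=\tr\Theta^-+O(q^{-1/2}).
\end{equation}

\begin{lem}\label{trace}
One has $\tr\Theta^-=1+O(q^{-1/2})$.
\end{lem}

\begin{proof}
The sheaf $\Delta$ has weight $-d$, and $(-1)^dT_\Delta$ is $q^{-d}$ times the identity matrix. The trace of a matrix is its inner product with the identity. So, by sec. 1.1/(iv), a constituent of $\tau_{\le0}L(P)$ contributes $O(q^{-1/2})$ to $\tr\Theta^-$, unless it has weight $-d$ and is geometrically isomorphic to $\Delta$. These exceptional constituents lie in $\pH^0$, and they are twists of $\Delta$ by numbers $\alpha_1,\dots,\alpha_m$ of absolute value $1$. The map $\epsilon$ is defined over $\Fq$ and $\pH^0(\epsilon)$ is surjective (cor.~\ref{cases}), so one of the $\alpha_i$ equals $1$.

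A simple perverse sheaf over $\Fq$ which contains $\Delta$ geometrically is a twist of $\Delta$. Hence no new exceptional constituents appear over $\bb{F}_{q^n}$, and over that field
$$
\tr\Theta^-=\alpha_1^n+\dots+\alpha_m^n+O(q^{-n/2}).
$$
By \eqref{mass} over $\bb{F}_{q^n}$, this is at most $1+O(q^{-n/2})$ in absolute value, since $\|T\pi\|\le\|T\|$. But the upper limit of $|\sum\alpha_i^n|$ is $m$. Thus $m=1$.
\end{proof}

Put $B=T\pi T^*$ and $E=T(1-\pi)T^*$. Then $\|B\|=\|\pi T^*T\pi\|\le\|\Theta^-\|\ll q^{-d/2}$. Also $\tr E=\|T\|^2-\|T\pi\|^2\ll q^{-1/2}$, by \eqref{mass} and lem.~\ref{trace}. This proves prop.~\ref{spread} when $r=d$.

\section{The General Case: Averaging over Hyperplanes}

We keep the notation of the previous section, with $U\subset Y$, and argue by induction on $d$. It remains to treat $1\le r<d$. In particular $d\ge2$.

\subsection{Restriction to a hyperplane.}

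\begin{lem}\label{good}
For all but $O(q^{b-1})$ of the hyperplanes $H$ defined over $\Fq$, the complex $P^H=P_Z[-1](-1/2)$ on $X\times Z$, where $Z=U\cap H$, is a geometrically simple perverse sheaf of weight $0$ with $r(P^H)=r$, and $\dim Z=d-1$.
\end{lem}

\begin{proof}
Each condition below excludes a bounded proper closed subset of the dual projective space, and such a set has $O(q^{b-1})$ rational points. By Bertini's theorem we may assume that $Z$ is smooth of dimension $d-1$. Then $P^H$ is perverse and pure of weight $0$ by lem.~\ref{exact}. By cor.~\ref{cases} we may assume $r(P^H)=r$.

A pure perverse sheaf is geometrically semisimple (\cite{BBD}, 5.3.8), so it remains to compute the geometric endomorphisms of $P_Z$. Put
$$
\mathcal{G}=\pr_{U*}\sHom(P,P)=D\,\pr_{U!}(P\otimes DP).
$$
Since $P\otimes DP$ is ULA and $X$ is proper, $\mathcal{G}$ has lisse cohomology sheaves. It follows from sec. 1.2/(b) that its formation commutes with restriction to smooth subvarieties of $U$. In particular its stalk at $y$ is $R\mathrm{Hom}(P_y,P_y)$, which lies in degrees $\ge0$ because $P_y[-d]$ is perverse. Thus $\mathcal{G}\in\pD^{\ge d}(U)$. As $d\ge2$, lem.~\ref{lefschetz} shows that for general $H$ the map
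$$
\mathrm{End}(P)=H^0(U,\mathcal{G})\longrightarrow H^0(Z,\mathcal{G})=\mathrm{End}(P_Z)
$$
is bijective. Hence $\mathrm{End}(P_Z)=\Ql$.
\end{proof}

\subsection{The average.}

Call $H$ \emph{good} if it satisfies lem.~\ref{good}. Let $v_y$ be the column of $T$ indexed by $y$. For good $H$, the inductive hypothesis applied to $P^H$ gives
$$
q\sum_{y\in(U\cap H)(\Fq)}v_yv_y^*=B_H+E_H,
$$
with $B_H$ and $E_H$ positive semidefinite and $\|B_H\|\ll q^{-r/2}$. By sec. 1.1/(iv) and the bound on $\tr E_H$, one has $\tr B_H=1+O(q^{-1/2})$.

Put $\nu=|\bb{P}^{b-1}(\Fq)|$. There are $q\nu+1$ rational hyperplanes, and each rational point lies on $\nu$ of them. Therefore
$$
TT^*=\frac1{q\nu}\sum_H\ q\sum_{y\in(U\cap H)(\Fq)}v_yv_y^*.
$$
Define $B=(q\nu)^{-1}\sum_{H\text{ good}}B_H$ and $E=TT^*-B$. Both are positive semidefinite, and $\|B\|\ll q^{-r/2}$. The proportion of good hyperplanes is $1-O(q^{-1})$, so $\tr B=1+O(q^{-1/2})$. It follows that $\tr E\ll q^{-1/2}$, and prop.~\ref{spread} is proved.\qed

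\section{Completion of Proof}

We now prove thm.~\ref{main}. Let $T$ be as in \eqref{expansion}. Prop.~\ref{upper} gives $\rk T\ll q^r$. For the lower bound we may assume that $q$ exceeds any given bounded number, since $T\ne0$ and $r$ is bounded.

Let $T'$ be the sum of the terms of \eqref{expansion} with $r(P_j)=r$, and scale $T$ so that $\sum|b_j|^2=1$ over these terms. By sec. 1.1/(iv),
$$
\|T'\|^2=1+O(q^{-1/2}).
$$
Let $X$ be the projective space containing $V$. Apply prop.~\ref{spread} to the intermediate extension of $P_j$ to $X\times W$, which is bounded by sec. 1.1/(iii), and keep the rows and columns indexed by $V(\Fq)$. This gives $T_{P_j}T_{P_j}^*=B_j+E_j$, with the same estimates.

Let $m=\rk T'$, and let $\pi$ be the orthogonal projection onto the image of $T'$. Then $\|\pi\|=m^{1/2}$, and for each term of $T'$,
$$
\|\pi T_{P_j}\|^2=\tr(\pi B_j)+\tr(\pi E_j)\ll(m/q^r)^{1/2}+q^{-1/2}.
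$$
Since $T'=\pi T'$ has boundedly many terms, we obtain $1\ll(m/q^r)^{1/2}+q^{-1/2}$. For large $q$ this forces $m\gg q^r$. Finally $\rk(T-T')\ll q^{r-1}$ by prop.~\ref{upper}, so $\rk T\gg q^r$.\qed

\section*{Appendix A: A formula for the functional dimension}

Here we prove thm.~\ref{conormal}. Over any algebraically closed field, call a function $\rho$ from kernels to $\bb{Z}\cup\{-\infty\}$ a \emph{dimension function} if:

(D1) $\rho(K)$ is the maximum of $\rho$ on the constituents of $K$;

(D2) $\rho(K\circ M)$ and $\rho(K\circ_*M)$ are at most $\min\{\rho(K),\rho(M)\}$;

(D3) $\rho(\delta_U)=\dim U$ for $U$ smooth and connected.

\noindent In characteristic $p$, lem.~\ref{gamma} shows that $r$ is a dimension function. We construct one over $\bb{C}$, and then compare the two.

Let $X,Y$ be smooth connected complex varieties and $K\in\cD(X\times Y)$. The singular support $\ssupp(K)\subset T^*X\times T^*Y$ is an algebraic Lagrangian cone, and is the union of the singular supports of the constituents of $K$ (cf. \cite{KS}). Let $\Sigma_X(K)$ and $\Sigma_Y(K)$ be the closures of its two projections.

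\begin{lem}\label{micro}
\emph{i)} $\dim\Sigma_X(K)-\dim X=\dim\Sigma_Y(K)-\dim Y$.

\emph{ii)} The set $\Sigma_X(K)$ is not enlarged by the following operations in the second variable: smooth pullback; proper direct image; $K\mapsto K\otimes\pr_Y^*M$; $K\mapsto\sHom(\pr_Y^*M,K)$; extension by zero along an open embedding of smooth varieties.
\end{lem}

\begin{proof}
i) Let $\Lambda$ be a Lagrangian subspace of a sum $V_1\oplus V_2$ of symplectic spaces of dimensions $2a$ and $2b$, and put $s=\dim(\Lambda\cap V_1)$. The first projection of $\Lambda$ is the orthogonal of $\Lambda\cap V_1$ in $V_1$, of dimension $2a-s$. The second has dimension $a+b-s$. Apply this to the tangent space at a general point of each component of $\ssupp(K)$, using generic smoothness.

ii) For the first two operations, see \cite{KS}, Prop. 5.4.4 and 5.4.5. For the next two, the new singular support lies in $\ssupp(K)\,\widehat{+}\,\Lambda$, where $\Lambda=\ssupp(\pr_Y^*M)$ (\emph{loc. cit.}, Cor. 6.4.5). For extension by zero, add the smooth strata $Y'$ of the boundary one at a time. Over $X\times Y'$ the same estimate holds, with $\Lambda$ the conormal bundle of $X\times Y'$ (\emph{loc. cit.}, Prop. 6.3.2). In local coordinates, a covector of $\ssupp(K)\,\widehat{+}\,\Lambda$ is a limit of sums $\xi_n+\eta_n$, with $\xi_n\in\ssupp(K)$ and $\eta_n\in\Lambda$ based at points converging to its base point. In all three cases the $X$-component of $\eta_n$ is zero, whence the claim.
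\end{proof}

Given a kernel over $\bb{C}$, extend it by zero to the product $X\times Y$ of the ambient projective spaces. Let $\rho(K)$ be the common value in lem.~\ref{micro}/(i).

\begin{prop}
The function $\rho$ is a dimension function.
\end{prop}

\begin{proof}
After extension by zero, composition with $M$ on the right, by $\circ$, is built from the operations of lem.~\ref{micro}/(ii). So $\rho(K\circ M)\le\rho(K)$, and by symmetry $\rho(K\circ M)\le\rho(M)$. In particular restriction does not increase $\rho$. To form $K\circ_*M$, one may extend $K$ by zero in the first variable, apply operations of lem.~\ref{micro}/(ii), and restrict again. Together with symmetry, this gives (D2).

Property (D1) is clear on $X\times Y$. In general, the constituents of $K$ are restrictions of constituents of its extension by zero, which gives one inequality. The other follows from the behaviour of $\ssupp$ in distinguished triangles. For (D3), the set $\Sigma_X(\delta_U)$ contains $T^*X|_U$ and lies over the closure of $U$.
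\end{proof}

\begin{proof}[Proof of Theorem~\ref{conormal}]
Let $K=\one_I$ over $\bb{C}$, and put $r_0=\dim\Sigma-\dim V$. We first show that $\rho(K)=r_0$. Choose open subsets $X'\subset X$ and $Y'\subset Y$ in which $V$ and $W$ are closed. On $X'\times Y'$ the singular support of $K$ is the conormal bundle of $I$, and the common value in lem.~\ref{micro}/(i) is $r_0$. Extension by zero to $X'\times Y$ does not change $\Sigma_{X'}$, by lem.~\ref{micro}/(ii). Further extension to $X\times Y$ does not change $\Sigma_Y$, by symmetry. So the common value is preserved at each step.

Now run the induction of sec. 3.3 on $K$, over $\bb{C}$. It uses only prop.~\ref{alternative}, which holds in any characteristic, and lem.~\ref{gamma}, whose role is taken by (D1)--(D3). It produces finitely many kernels and finitely many relations between them, of two kinds:

a) one kernel is, up to shift, a composite of two others by $\circ$ or $\circ_*$;

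b) certain simple kernels are the constituents of another.

\noindent These relations and (D1)--(D3) determine the value at $K$ of any dimension function. That value is $\rho(K)=r_0$.

By \cite{BBD}, 6.1.8--6.1.10, finitely many varieties and complexes over $\bb{C}$ can be specialized to the geometric closed points of a suitable finitely generated subring of $\bb{C}$, compatibly with finitely many of the six operations and with perverse constituents. Such a ring has residue fields of every sufficiently large characteristic. So for large $p$ the same relations hold over $\overline{\bb{F}}_p$, with $K$ replaced by the constant sheaf on the reduction of $I$. Since $r$ is a dimension function there, $r(\one_I)=r_0$.

For large $p$, the sheaf $\one_I[\dim I]$ is geometrically simple and pure, and it is bounded independently of $p$. Its matrix is nonzero by the Lang--Weil estimate. Thm.~\ref{main} now applies.
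\end{proof}

\section*{Appendix B: Isotropic subgroups}

We use the terminology of \cite{Dat}. A connected subgroup is isotropic if the biextension is trivial on it.

\begin{lem}
Let $G$ be a perfect, commutative, connected unipotent group of even dimension over $k$, and let $f:G\to G^*$ be a skew-symmetric isogeny. Then $G$ has a connected isotropic subgroup of dimension $\frac12\dim G$.
\end{lem}

\begin{proof}
If $H$ is isotropic, then $(H^\perp)^0/H$ has dimension $\dim G-2\dim H$ and inherits a skew-symmetric isogeny (cf. \cite{Dat}, sec. 3.2 and 5.1). By induction it is enough to find a nonzero $H$ when $\dim G\ge2$.

If $pG\ne0$, let $s\ge1$ be maximal with $p^sG\ne0$. Then $p^{2s}f=0$, so $H=p^sG$ is isotropic.

Otherwise $G$ is the perfectization of $\bb{G}_a^n$ with $n\ge2$. Let $\tau$ now denote the Frobenius of $\bb{G}_a$. Then $f$ is a matrix over $k\{\tau,\tau^{-1}\}$, involving only $\tau^j$ with $|j|\le m$, say. Consider the homomorphisms $v=\sum_{i=0}^m\tau^iv_i$ from $\bb{G}_a$ to $G$, where $v_i\in k^n$. The map $v^*fv$ is skew-symmetric. By \cite{Dat}, sec. 4.1, it has the form
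$$
v^*fv=\sum_{j=1}^{2m}(c_j\tau^j-\tau^{-j}c_j).
$$
Each $c_j$ is a polynomial in $p$-power roots of the coordinates of the $v_i$. Multiplying all the $v_i$ by $\lambda$ multiplies $c_j$ by $\lambda^{1+p^j}$. So a suitable $p$-power of $c_j$ is a homogeneous polynomial of positive degree. We have $2m$ such equations in $n(m+1)>2m$ unknowns, and they have a nonzero solution $v$. The image of $v$ is the required subgroup.
\end{proof}

\begin{thebibliography}{SFFK}

\bibitem[BBD]{BBD} Beilinson, A., Bernstein, J., Deligne, P. {\em Faisceaux pervers}, Ast\'erisque, {\bf 100}, 1982.

\bibitem[Bei]{Bei} Beilinson, A. {\em On the derived category of perverse sheaves}, Lecture Notes in Math., {\bf 1289}, Springer-Verlag, 1987.

\bibitem[Boy]{Boy} Boyarchenko, M. {\em Characters of unipotent groups over finite fields}, Selecta Math., {\bf 16}, 2010.

\bibitem[BD]{BD} Boyarchenko, M., Drinfeld, V. {\em Character sheaves on unipotent groups in positive characteristic: foundations}, Selecta Math., {\bf 20}, 2014.

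\bibitem[CDM]{CDM} Chatzidakis, Z., van den Dries, L., Macintyre, A. {\em Definable sets over finite fields}, J. Reine Angew. Math., {\bf 427}, 1992.

\bibitem[Dat]{Dat} Datta, S. {\em Metric groups attached to skew-symmetric biextensions}, Preprint, arXiv, 2008.

\bibitem[Del]{Del} Deligne, P. {\em Th\'eor\`emes de finitude en cohomologie $\ell$-adique}, in SGA $4\frac12$, Lecture Notes in Math., {\bf 569}, Springer-Verlag, 1977.

\bibitem[Des]{Des} Deshpande, T. {\em Heisenberg idempotents on unipotent groups}, Math. Res. Lett., {\bf 17}, 2010.

\bibitem[FFK]{FFK} Forey, A., Fres\'an, J., Kowalski, E. {\em Arithmetic Fourier transforms over finite fields: generic vanishing, convolution, and equidistribution}, arXiv: \texttt{2109.11961}.

\bibitem[HS]{HS} Hansen, D., Scholze, P. {\em Relative perversity}, arXiv: \texttt{2109.06766}.

\bibitem[H\"or]{Hor} H\"ormander, L. {\em Oscillatory integrals and multipliers on $FL^p$}, Ark. Mat., {\bf 11}, 1973.

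\bibitem[KS]{KS} Kashiwara, M., Schapira, P. {\em Sheaves on manifolds}, Springer-Verlag, 1990.

\bibitem[Kat]{Kat} Katz, N. {\em Moments, monodromy, and perversity}, Annals of Math. Studies, {\bf 159}, Princeton University Press, 2005.

\bibitem[Kie]{Kie} Kiefe, C. {\em Sets definable over finite fields: their zeta-functions}, Trans. Amer. Math. Soc., {\bf 223}, 1976.

\bibitem[Kon]{Kon} Kontsevich, M. {\em Notes on motives in finite characteristic}, Progress in Math., {\bf 270}, Birkh\"auser, 2009.

\bibitem[Laf]{Laf} Lafforgue, V. {\em Chtoucas pour les groupes r\'eductifs et param\'etrisation de Langlands globale}, J. Amer. Math. Soc., {\bf 31}, 2018.

\bibitem[LZ]{LZ} Lu, Q., Zheng, W. {\em Categorical traces and a relative Lefschetz--Verdier formula}, arXiv: \texttt{2005.08522}.

\bibitem[SFFK]{SFFK} Sawin, W., Forey, A., Fres\'an, J., Kowalski, E. {\em Quantitative sheaf theory}, J. Amer. Math. Soc., {\bf 36}, 2023.

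\bibitem[Tao]{Tao} Tao, T. {\em Expanding polynomials over finite fields of large characteristic, and a regularity lemma for definable sets}, arXiv: \texttt{1211.2894}.

\bibitem[Var]{Var} Varshavsky, Y. {\em Lefschetz--Verdier trace formula and a generalization of a theorem of Fujiwara}, Geom. Funct. Anal., {\bf 17}, 2007.

\end{thebibliography}
\end{document}
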